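# Pixel super-resolution by an arbitrary factor with photon pairs, and its optimal acquisition cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coincidences between entangled photons are known to double the pixel resolution of a stationary camera. Here, we show theoretically that pairs suffice for an arbitrarily large factor $R$. With a beam splitter and a fixed lens array, $N$ pixels determine of order $N^2$ independent object values, on a grid that can be finer than the correlation width of the pairs. For tightly correlated pairs detected with efficiency $\eta$, a relative error $\varepsilon$ costs about $R^4/(\eta\varepsilon)^2$ frames. We prove that, for large $R$, no two-photon state, flux, passive optical system or reconstruction can lower this number by more than a factor $(1-\eta)^2$. For groups of $p$ photons we obtain the optimal scaling $R^{2p/(p-1)}$, up to order $N^p$ object values. The same optics also work with thermal light, which needs fewer frames than any source of independent pairs when $\eta<1/2$ and $R$ is large.

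---

Cameras that record photon coincidences either have few pixels or are fast only when few pixels are read out. The detail in a correlation image is therefore often set by the sensor, although the lenses transmit much more. Classical methods recover this detail by changing the instrument between exposures, for example by shifting the sensor and varying the magnification [1].

Photon correlations offer a route without such changes. Defienne et al. [2] showed that projecting the joint probability distribution (JPD) of entangled pairs on the sum coordinate doubles the pixel resolution and removes aliasing. They anticipated larger gains from correlations of $p>2$ photons, and raised the possibility of using thermal light. Half-pixel sampling also occurs in optical centroid measurements [3,4], and cross-cumulants of order $p$ give a $p$ times denser grid in fluctuation microscopy [5]. In all these methods the gain equals the order of the correlation. To our knowledge, two has remained the best factor for pairs (see [6] for a review).

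The acquisition time that a larger factor must cost is also unknown. Signal-to-noise ratios have been calculated for particular coincidence estimators [7,8], and Fisher information for particular imaging schemes [9,10]. These results do not bound what can be done with a given number of pixels and frames when the state and the optics are chosen freely.

Here, we (i) give a static layout in which pairs reach any factor, (ii) prove a lower bound on the number of frames for all pair instruments, which this layout attains at low efficiency, (iii) find the optimal scaling for every $p$, and (iv) treat thermal light. The layout draws on earlier ideas. One photon labels its twin, as in ghost imaging [11], although no arm here has a high-resolution detector. Parts of the field are superposed, as in multiplexed imaging [12]. Two coarse addresses specify a fine one, as in row–column detector readout [13] and nested antenna arrays [14]. For such arrays the Cramér–Rao bound is known to saturate at high power [15]. As in [2], we address pixelation and not the diffraction limit.

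## Results

**Folded coincidence imaging.** We describe the object by $M$ square cells $x$ with unrelated intensity transmissions $T_x=e^{\theta_x}$ and arbitrary phases. If they are recovered with $N$ pixels in total, the super-resolution factor per axis is

$$R=\sqrt{M/N}.$$

The sum-coordinate projection corresponds to $R=2$. After $F$ frames, the relative error and the *frame cost* of a reconstruction $\hat\theta$ are

$$\varepsilon^2=\frac1M\sum_x\mathbb E(\hat\theta_x-\theta_x)^2,\qquad V=\lim_{F\to\infty}F\varepsilon^2 .$$

A small error $\varepsilon$ thus takes $V/\varepsilon^2$ frames.

Consider an object of $nr\times nr$ cells inside an opaque field stop, under near-field illumination by photon pairs. Both photons cross the object, and the light is then divided between two arms. Each arm ends on an $n\times n$ region of the sensor.

- The *direct* arm is an ordinary imaging system. It sends cell $x$ to pixel $\lfloor x/r\rfloor$.
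- The *folded* arm cuts the image into $r\times r$ tiles, magnifies each tile by $r$ and superposes them, as a fly's-eye lens array does. It sends cell $x$ to pixel $x\bmod n$.

Both operations act on each coordinate separately. Every pixel receives $r^2$ cells, and

$$N=2n^2,\qquad M=n^2r^2,\qquad R=r/\sqrt2 .$$

Each intensity image is ambiguous, but a coincidence is not. In one dimension with $n=4$ and $r=3$, direct pixel 2 receives cells $\{6,7,8\}$ and folded pixel 3 receives cells $\{3,7,11\}$. A tightly correlated pair that fires both has crossed cell 7.

As in [2], we take the optics to be ideal on the scale of a cell. Optics and sensor have a combined efficiency $\xi$, and each pixel records $d$ Poissonian dark counts per frame on average. Pairs are emitted independently, at a mean rate $\lambda K(x-y)$ per frame for the first photon in cell $x$ and the second in cell $y$. The kernel $K$ is a probability distribution on $\mathbb Z^2$ that is even in each coordinate and positive semidefinite. A Gaussian of any width $\sigma$, integrated over cells, has these properties.

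A fraction $\beta$ of the pairs is divided between the arms. We have $\beta=1$ for type-II pairs and a polarizing beam splitter, and $\beta=1/2$ for type-I pairs and a balanced beam splitter.

Let $A_x$ be the count in the folded pixel of $x$. Let $B_x$ be the total count in the $(2h+1)\times(2h+1)$ direct pixels centred on that of $x$. The image we form is

$$G_x=\frac{\operatorname{Cov}(A_x,B_x)}{\beta\lambda\xi^2}.$$

Whenever $(2h+1)r\le n$, it satisfies (see Methods)

$$|G_x-g_x|\le\zeta,\qquad g_x=T_x\sum_yK(x-y)T_y,\qquad \zeta=\sum_{|y|_\infty>hr}K(y). \tag{1}$$

For perfect correlations ($K=\delta$) we can take $h=0$. Then $G_x=T_x^2$ exactly, for every $r\le n$. This is the quantity imaged in [2], now on up to $M=N^2/4$ cells instead of $4N$.

**Resolution below the correlation width.** The direct photon only has to identify the tile that its twin crossed. The width $\sigma$ must therefore be small compared with a tile, but it can exceed a cell.

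The convolution in Eq. (1) does not erase fine detail, because it is multiplied by the unblurred factor $T_x$. Suppose that $T_{\min}\le T_x\le1$, and let $\hat G$ be the image calculated from sample covariances. We define $\hat\theta$ as the minimizer, over this range, of the convex function

$$\frac12\sum_{x,y}K(x-y)e^{\theta_x+\theta_y}-\sum_x\hat G_x\theta_x . \tag{2}$$

For every such object and every $F\ge2$,

$$\varepsilon\le\frac{\zeta+\sqrt{v/(F-1)}}{K_0T_{\min}^2},\qquad v=1+\frac1{\beta\lambda\xi^2}+\frac{(2h+1)^2}{\beta^4\xi^2}\Big(r^2+\frac d{\lambda\xi}\Big)^2. \tag{3}$$

Here $K_0=\min_x\sum_yK(x-y)\ge(1-\zeta)/4$, with $x$ and $y$ in the field. The noise amplification of the inversion thus stays bounded however many cells fit within $\sigma$.

For example, one configuration of [2] has a pixel pitch of 32 µm and $\sigma\approx8$ µm. Taking $\sigma$ as the standard deviation of the photon separation along each axis, $h=1$ gives $\zeta<1.3\times10^{-4}$. With $r=8$, two regions of $32\times32$ pixels then determine $256\times256$ cells of width $\sigma/2$, so that $R\approx5.7$.

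**Acquisition cost.** For perfectly correlated type-II pairs without dark counts, the cost can be given exactly. At a uniform object, where each photon is detected with probability $\eta=\xi T$,

$$V=\frac{R^4}{\eta^2}+\frac1{4\lambda\eta^2}+\frac14 . \tag{4}$$

The reconstruction does not use the uniformity. The first term comes from accidental coincidences and the second from shot noise. For type-I pairs these two terms are multiplied by $(2+\eta)^2$ and by 2, respectively.

At $\lambda=r^{-4}$ the first two terms of Eq. (4) are equal. The number of pairs sent through each cell is then $F\lambda\approx1/(2\eta^2\varepsilon^2)$. This does not grow with $R$, and is twice the number needed for accidental-free coincidence counting on a camera that resolves every cell.

Photon-number resolution is not required. Binary pixels reach the same leading term $R^4/\eta^2$ when $r^{-4}\ll\lambda\ll r^{-2}$ (see Methods).

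**A limit for all photon-pair instruments.** One might hope to avoid the $R^4$ cost with another entangled state, with two-photon interference, or with the high fluxes that linear-mode cameras now accept [16]. We therefore consider every instrument with the following three properties.

1. Each frame contains a Poisson number of independent groups of $p$ photons. The mean number and the state of a group are arbitrary, but are the same in all frames. Low-gain down-conversion with many temporal modes per frame is the case $p=2$.
2. Each photon crosses the object at most once. Reference paths that bypass the object are allowed.
3. Any fixed passive linear system leads to $N$ pixels, which may resolve photon number. A single photon, in any input mode, is detected with probability at most $\eta<1$. This probability includes absorption by the object.

Let $J$ be the Fisher information matrix of one complete frame with respect to $\theta$. We set $V_{\rm CR}=\operatorname{tr}J^{-1}/M$, which is infinite if $J$ is singular. Unbiased reconstructions obey $F\varepsilon^2\ge V_{\rm CR}$.

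*For every such instrument with $p=2$, every object and every $R^2>2$,*

$$V_{\rm CR}\ \ge\ \frac{(1-\eta)^2}{\eta^2}\Big(1-\frac2{R^2}\Big)^3R^4 . \tag{5}$$

Biased reconstructions obey the same bound as $F\to\infty$, if $\varepsilon$ is their worst error over any neighbourhood of the object.

The right-hand side does not depend on the flux. Mean intensities supply only $N$ numbers, so the rest of the image must come from correlations. Photons that have lost their twin form a background that masks these correlations, and it grows with the signal.

Let $V_*$ be the infimum of the cost over all pair instruments at a uniform object, for given $\eta$, $N=2n^2$ and $M=n^2r^2$ with $3\le r\le n$. Equations (4) and (5) give

$$(1-\eta)^2\Big(1-\frac2{R^2}\Big)^3\ \le\ \frac{\eta^2V_*}{R^4}\ \le\ 1+\frac{\eta^2}{4R^4}. \tag{6}$$

The folded layout therefore has the optimal exponent at every $\eta<1$. For large $R$ and small $\eta$ it also has the optimal constant.

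**Application to $p$-photon correlations.** *For every instrument with properties 1–3, every $p\ge2$ and every $R>1$,*

$$V_{\rm CR}\ \ge\ c(p,\eta)\,(1-R^{-2})^3\,R^{2p/(p-1)}, \tag{7}$$

where $c(p,\eta)>0$ is given in Methods. Moreover, $V_{\rm CR}$ is infinite unless

$$M\le\binom{N+p}{p}-1 . \tag{8}$$

Both scalings are attained by a source whose $p$ photons cross the same cell. Divide the object into blocks of $q^p$ cells, and label the cells of a block by $p$ digits in base $q$. A balanced splitter feeds $p$ arms, and arm $i$ sorts the light by block and by the $i$-th digit. Each block uses $pq$ pixels, so $R^2=q^{p-1}/p$. With one group per block per frame on average, a cumulant of order $p$ gives

$$V\le C_p\,(\xi T_{\min})^{-2p}\,R^{2p/(p-1)}, \tag{9}$$

where $C_p$ depends only on $p$. A single block has $M=(N/p)^p$, which matches Eq. (8) up to a factor depending on $p$.

The optimal cost thus scales as $R^4$ for pairs, $R^3$ for triplets and $R^{8/3}$ for groups of four.

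**Application to thermal light.** Now illuminate the two-arm layout, with a balanced beam splitter, by speckle that has one independent grain per cell and per frame. If cell $x$ gives a mean count $\nu_x\propto T_x$ in each arm, then $\operatorname{Cov}(A_x,B_x)=\nu_x^2$ for $h=0$ and any $r\le n$. Thermal light therefore also reaches $M=N^2/4$. At a uniform object its cost is

$$V=R^4\Big(1+\frac1\nu\Big)^2+\frac74+\frac1\nu+\frac1{4\nu^2}. \tag{10}$$

For bright light this tends to $R^4+7/4$ at any efficiency. By Eq. (5), it is below the cost of every pair instrument when $\eta<1/2$ and $R$ is large enough. At $\eta=0.2$ and $r=8$ the ratio exceeds 13. Thermal light escapes the bound because it is not made of independent pairs. Its drawback is the light dose, which grows as $R^4$ with this reconstruction.

## Discussion

We have shown that photon pairs support pixel super-resolution up to $M$ of order $N^2$, the largest order that their JPD permits. Within this range the limiting resource is the number of frames, and Eqs. (4)–(9) determine how it scales. Higher-order correlations extend the range and shorten the acquisition. Entanglement is not needed to reach the bounds, since the layouts use position correlations only.

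The results are theoretical and have not been tested experimentally. Unlike the projection of [2], the folded layout requires additional optics, which must resolve the cells and register the tiles to a fraction of a cell. We have not modelled residual blur in these optics. Finite correlation width is covered by Eq. (3), whereas Eqs. (4) and (9) assume perfect correlations.

The lower bounds do not cover scanning, programmed illumination, multiple passes or high-gain down-conversion. They also become trivial as $\eta\to1$, and the optimal constant at high efficiency remains open.

## Methods

**Detection model.** Let $\Pi_x$ project on the single-photon modes of cell $x$. The object acts as an operator $t$, equal to $e^{\theta_x/2+i\phi_x}$ on cell $x$ and to the identity on bypass modes. Passive optics followed by pixel $k$ define a positive operator $Q_k$. We put

$$P_k=t^\dagger Q_kt,\qquad P=\sum_{k=1}^NP_k\le\eta,\qquad P_0=1-P .$$

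With $\partial_x=\partial/\partial\theta_x$, we have

$$\partial_xP_k=\tfrac12(\Pi_xP_k+P_k\Pi_x)\qquad(k\ge1). \tag{11}$$

Brackets denote expectation in the permutation-symmetric state $\Psi$ of one group, purified if it is mixed. Omitted tensor factors are identities. If the mean number of groups is $\mu$, the frame $Y=(Y_1,\dots,Y_N)$ has the generating function $\mathcal G(z)=\mathbb E\prod_kz_k^{Y_k}$, where

$$\ln\mathcal G=\mu\Big\langle\Big(1+\sum_{k=1}^Ns_kP_k\Big)^{\otimes p}\Big\rangle-\mu,\qquad s_k=z_k-1 . \tag{12}$$

Equivalently, $Y$ is a sum over independent Poisson classes of events $e=(k_1,\dots,k_p)$, with rates $\gamma_e=\mu\langle P_{k_1}\otimes\dots\otimes P_{k_p}\rangle$. The index 0 denotes a lost photon. A joint cumulant of counts is then the sum over $e$ of $\gamma_e$ times the product of the contributions of $e$ to those counts.

If a lossless arm sends all the light of cell $x$ to pixel $k$, then $Q_k\Pi_x=\Pi_x$ and $Q_l\Pi_x=0$ for $l\ne k$. Hence $Q_k$ is the sum of the projectors on its cells. Physically, the superposed tiles arrive from different directions and occupy orthogonal modes. In our layouts the counts therefore depend only on the position distribution of the photons, and not on any phase.

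**Covariance image and its noise.** Let $W_x$ be the square of cells covered by the window of $B_x$, with $T=0$ outside the field. A pair contributes to both $A_x$ and $B_x$ only by giving one count to each. The covariance and the fourth cumulant $\kappa_{22}=\kappa(A_x,A_x,B_x,B_x)$ therefore both equal the rate of such pairs,

$$\gamma=\beta\lambda\xi^2\sum_{x'\equiv x\ ({\rm mod}\ n)}\ \sum_{y\in W_x}K(x'-y)T_{x'}T_y .$$

The side of $W_x$ is $(2h+1)r\le n$, so the sets $x'-W_x$ are disjoint. The set $x-W_x$ contains all displacements of sup-norm at most $hr$. The term $x'=x$ thus falls short of $g_x$ by at most $\zeta$, and the other terms add at most $\zeta$. This proves Eq. (1). Disjointness also gives $\gamma\le\beta\lambda\xi^2$.

The unbiased sample covariance $\hat\gamma$ has the standard variance [17]

$$\operatorname{Var}\hat\gamma=\frac{\kappa_{22}}F+\frac{\operatorname{Var}A_x\operatorname{Var}B_x+\gamma^2}{F-1}. \tag{13}$$

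A pair contributes at most $1/\beta$ counts to one arm. Hence $\operatorname{Var}A_x\le(\lambda\xi r^2+d)/\beta$, and $\operatorname{Var}B_x$ is at most $(2h+1)^2$ times this bound. Substitution gives $\operatorname{Var}\hat G_x\le v/(F-1)$.

**Inversion.** Recovering $T$ from $g$ is a symmetric matrix scaling problem [18]. Let $\Phi$ be the first term of Eq. (2). Its gradient is $g$ and its Hessian is

$$g_x\delta_{xy}+T_xK(x-y)T_y .$$

The second matrix is positive semidefinite, and $g_x\ge K_0T_{\min}^2$ throughout the allowed range. Therefore

$$K_0T_{\min}^2|\hat\theta-\theta|^2\le(\nabla\Phi(\hat\theta)-g)\cdot(\hat\theta-\theta)\le(\hat G-g)\cdot(\hat\theta-\theta).$$

The second inequality is the optimality condition for $\hat\theta$. It follows that $|\hat\theta-\theta|\le|\hat G-g|/(K_0T_{\min}^2)$, and taking root mean squares gives Eq. (3). Around every cell, the field contains a closed quadrant of the square $|y|_\infty\le hr$. This gives $K_0\ge(1-\zeta)/4$.

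For $K=\delta$, the minimizer is $\hat\theta_x=\frac12\ln\hat G_x$, with $\hat G_x$ clipped to $[T_{\min}^2,1]$. This function is Lipschitz and the counts have finite moments, so linearization gives the exact limit of $F\varepsilon^2$ inside the range. At a uniform object, Eq. (13) gives

$$V=\frac{\kappa_{22}+\operatorname{Var}A_x\operatorname{Var}B_x+\gamma^2}{4\gamma^2}. \tag{14}$$

For type-II pairs, $\kappa_{22}=\gamma=\lambda\eta^2$ and both variances equal $\lambda\eta r^2$. With $r^4=4R^4$, this is Eq. (4). For type-I pairs, $\kappa_{22}=\gamma=\lambda\eta^2/2$ and both variances equal $\lambda\eta r^2(1+\eta/2)$.

**Thermal light.** Only cell $x$ feeds both $A_x$ and $B_x$. Its intensity is exponentially distributed, so it adds $-\ln[1-\nu_x(s_A+s_B)]$ to $\ln\mathcal G$. At a uniform object, expansion gives

$$\gamma=\nu^2,\qquad\kappa_{22}=\nu^2+4\nu^3+6\nu^4,\qquad\operatorname{Var}A_x=\operatorname{Var}B_x=r^2(\nu+\nu^2).$$

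Equation (14) then yields Eq. (10).

**Binary pixels.** For a pair source, let $\rho_A$ and $\rho_B$ be the rates of events that contribute to $A_x$ and to $B_x$. The probabilities of $A_x=0$, of $B_x=0$ and of both are $e^{-\rho_A}$, $e^{-\rho_B}$ and $e^{-\rho_A-\rho_B+\gamma}$. Thus

$$\gamma=\ln\frac{\Pr(A_x=0,B_x=0)}{\Pr(A_x=0)\Pr(B_x=0)},$$

which is the logarithmic estimator of [19]. Replacing probabilities by frequencies and linearizing gives an asymptotic variance of $1/F$ times

$$e^{\rho_A+\rho_B-\gamma}-e^{\rho_A}-e^{\rho_B}+2e^\gamma-1=(\gamma+\rho_A\rho_B)\,[1+O(\rho_A+\rho_B)] .$$

For $\rho_A=\rho_B=\lambda\eta r^2\ll1$, this reproduces the first two terms of Eq. (4).

**Fisher information of a frame.** Let $\pi_k=\langle P_k\rangle$, so that the mean count of pixel $k$ is $m_k=p\mu\pi_k$. If $\pi_k=0$, then $P_k\Psi=0$, and by Eq. (11) the pixel appears neither in $\mathcal G$ nor in its first derivatives. We discard such pixels. Dark counts and readout noise can only reduce $J$, so we omit them.

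For a real polynomial $f(z)$, define the Hilbert norm

$$\|f\|^2=\sum_y\frac{\big([z^y]\,f\mathcal G\big)^2}{\Pr(Y=y)},$$

where $[z^y]$ extracts a coefficient. Then $J$ is the Gram matrix of the polynomials $f_x=\partial_x\ln\mathcal G$. They have degree at most $p$ in $s$ and no constant term, which proves Eq. (8). We need three further facts.

*(a) Masking by single photons.* Let $\chi=(1-\eta)^{p-1}$ and $b_k=\chi m_k$. In multi-index notation,

$$\Big\|\sum_\alpha f_\alpha s^\alpha\Big\|^2\le\sum_\alpha\frac{\alpha!\,f_\alpha^2}{b^\alpha}. \tag{15}$$

To prove this, note that groups yielding only one count, at pixel $k$, have rate $p\mu\langle P_k\otimes P_0^{\otimes(p-1)}\rangle\ge b_k$. We can therefore write $Y=Y'+Y''$ with independent terms, where the components of $Y'$ are independent Poisson variables of means $b_k$. Let $\mathcal G'$ be the generating function of $Y'$, and put $\omega(y')=[z^{y'}]f\mathcal G'$. The Cauchy–Schwarz inequality gives

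$$\Big(\sum_{y'}\omega(y')\Pr(Y''=y-y')\Big)^2\le\Pr(Y=y)\sum_{y'}\frac{\omega(y')^2}{\Pr(Y'=y')}\Pr(Y''=y-y').$$

Dividing by $\Pr(Y=y)$ and summing over $y$ shows that the norm for $Y$ is at most the norm for $Y'$. For one Poisson variable,

$$\sum_y\frac{{\rm Poi}_{b+u}(y)\,{\rm Poi}_{b+u'}(y)}{{\rm Poi}_b(y)}=e^{uu'/b}.$$

Each derivative with respect to the mean multiplies the generating function by $s$. Differentiating at $u=u'=0$ shows that the powers $s^j$ are orthogonal, with squared norms $j!/b^j$. This is the classical orthogonality of Charlier polynomials. Taking products over pixels proves Eq. (15).

At most $j!/\alpha!$ ordered $j$-tuples give the same monomial $s^\alpha$. For a polynomial $\sum a_{k_1\dots k_j}s_{k_1}\cdots s_{k_j}$, the right-hand side of Eq. (15) is therefore at most

$$j!\sum_{k_1,\dots,k_j}\frac{a_{k_1\dots k_j}^2}{b_{k_1}\cdots b_{k_j}}. \tag{16}$$

*(b) Revealing the events.* Write $z^e=z_{k_1}\cdots z_{k_p}$, with $z_0=1$. If $d_e=0$ whenever $\gamma_e=0$, then

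$$\Big\|\sum_ed_e(z^e-1)\Big\|^2\le\sum_e\frac{d_e^2}{\gamma_e}. \tag{17}$$

The left side is the Fisher information of $Y$ for a change of the rates in the direction $(d_e)$. The right side is that of the Poisson event counts, of which $Y$ is a function.

*(c) Removing a few directions.* Suppose that $f_x=f_x'+f_x''$, where all $f_x'$ lie in one space of dimension $D<M$. If $\sum_x\|f_x''\|\le S$, then

$$\operatorname{tr}J^{-1}\ge\frac{(M-D)^3}{S^2}. \tag{18}$$

Let $\ell_1\ge\dots\ge\ell_M$ be the eigenvalues of the Gram matrix $J''$ of the $f_x''$. Its diagonal is a doubly stochastic average of these eigenvalues, so concavity gives $\sum_i\sqrt{\ell_i}\le\sum_x\sqrt{J''_{xx}}\le S$. The quadratic forms $J$ and $J''$ agree on a subspace of codimension at most $D$. By the min–max principle, the $(D+i)$-th largest eigenvalue of $J$ is at most $\ell_i$. Thus $\operatorname{tr}J^{-1}\ge\sum_{i\le M-D}1/\ell_i$. Convexity of $u\mapsto u^{-2}$, applied to the numbers $\sqrt{\ell_i}$, gives Eq. (18).

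**Derivation of the pair bound.** For $p=2$, let $f_x'$ collect the terms of $f_x$ in $s_k$ and $s_k^2$, so that $D=2N$. Equations (11) and (12) and the symmetry of $\Psi$ give

$$f_x''=2\mu\sum_{k<l}\operatorname{Re}(a_{kl}+a_{lk})\,s_ks_l,\qquad a_{kl}=\langle\Pi_xP_k\otimes P_l\rangle .$$

Since $b_k=2\mu(1-\eta)\pi_k$, the flux cancels in Eq. (15):

$$\|f_x''\|^2\le\frac1{(1-\eta)^2}\sum_{k<l}\frac{(|a_{kl}|+|a_{lk}|)^2}{\pi_k\pi_l}.$$

The number $a_{kl}$ is the inner product of $(\Pi_x\otimes P_l^{1/2})\Psi$ and $(\Pi_xP_k\otimes P_l^{1/2})\Psi$. Hence

$$|a_{kl}|^2\le c_{kl}\,v_l,\qquad c_{kl}=\langle P_k\Pi_xP_k\otimes P_l\rangle,\qquad v_l=\langle\Pi_x\otimes P_l\rangle .$$

A second use of Cauchy–Schwarz gives

$$\frac{(|a_{kl}|+|a_{lk}|)^2}{\pi_k\pi_l}\le\Big(\frac{c_{kl}}{\pi_k}+\frac{c_{lk}}{\pi_l}\Big)\Big(\frac{v_l}{\pi_l}+\frac{v_k}{\pi_k}\Big).$$

Define $u_x=\sum_{k,l}c_{kl}/\pi_k$ and $w_x=\sum_lv_l/\pi_l$. Because $k\ne l$, the last bracket is at most $w_x$. Summing over $k<l$ gives $\|f_x''\|^2\le u_xw_x/(1-\eta)^2$.

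Now $\sum_x\Pi_x\le1$, $\sum_lP_l\le\eta$ and $P_k^2\le\eta P_k$. Consequently

$$\sum_xu_x\le\eta^2N,\qquad\sum_xw_x\le N,\qquad\sum_x\|f_x''\|\le\frac{\eta N}{1-\eta}.$$

Equation (18), divided by $M$, is then Eq. (5).

**Derivation of the $p$-photon bound.** Set $\tau=(N/M)^{1/(p-1)}<1$, and call a pixel *faint* if $m_k\le\tau$ and *bright* otherwise. For $\mathbf k=(k_2,\dots,k_p)\in\{0,\dots,N\}^{p-1}$, write $P_{\mathbf k}=P_{k_2}\otimes\dots\otimes P_{k_p}$ and $z_{\mathbf k}=z_{k_2}\cdots z_{k_p}$. By symmetry,

$$f_x=\sum_{\mathbf k}\sum_{k=0}^Nd_{k\mathbf k}\,z_kz_{\mathbf k},\qquad d_{k\mathbf k}=p\mu\langle\partial_xP_k\otimes P_{\mathbf k}\rangle .$$

We split $f_x=f_x^{\rm f}+f_x^{\rm b}$, according to whether or not $\mathbf k$ contains a faint pixel.

*Faint part.* Since $\sum_{k=0}^Nd_{k\mathbf k}=0$, we can replace $z_kz_{\mathbf k}$ by $z_kz_{\mathbf k}-1$ and use Eq. (17). For $k\ge1$, Cauchy–Schwarz gives

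$$|\langle\Pi_xP_k\otimes P_{\mathbf k}\rangle|^2\le\langle\Pi_xP_k\Pi_x\otimes P_{\mathbf k}\rangle\langle P_k\otimes P_{\mathbf k}\rangle .$$

For $k=0$, we use $\partial_xP_0=-\partial_xP$ and $P^2\le\eta^2P_0/(1-\eta)$, which gives

$$|\langle\Pi_xP\otimes P_{\mathbf k}\rangle|^2\le\frac{\eta^2}{1-\eta}\langle\Pi_x\otimes P_{\mathbf k}\rangle\langle P_0\otimes P_{\mathbf k}\rangle .$$

These inequalities show that $d_{k\mathbf k}$ vanishes whenever the rate $\gamma_{k\mathbf k}$ does, and that

$$\sum_{k=0}^N\frac{d_{k\mathbf k}^2}{\gamma_{k\mathbf k}}\le\frac{p^2\mu\eta}{1-\eta}\langle\Pi_x\otimes P_{\mathbf k}\rangle .$$

By the union bound, the tuples that contain a faint pixel satisfy $p\mu\sum_{\mathbf k}\langle1\otimes P_{\mathbf k}\rangle\le(p-1)N\tau$. Therefore

$$\sum_x\|f_x^{\rm f}\|^2\le C_{\rm f}N\tau,\qquad C_{\rm f}=\frac{p(p-1)\eta}{1-\eta}. \tag{19}$$

*Bright part.* Put $\bar P=1-\sum_{k\ {\rm faint}}P_k$. For real $z$,

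$$f_x^{\rm b}=p\mu\operatorname{Re}\Big\langle\sum_{k=1}^Ns_k\Pi_xP_k\otimes\Big(\bar P+\sum_{l\ {\rm bright}}s_lP_l\Big)^{\otimes(p-1)}\Big\rangle .$$

Let $f_x'$ be its linear term, so that $D=N$. The term of degree $j\ge2$ is a sum over $k$ and over bright $k_2,\dots,k_j$, with coefficients

$$p\mu\binom{p-1}{j-1}\operatorname{Re}\langle\Pi_xP_k\otimes H\rangle,\qquad H=P_{k_2}\otimes\dots\otimes P_{k_j}\otimes\bar P^{\otimes(p-j)}.$$

Since $0\le H\le1$, we have $|\langle\Pi_xP_k\otimes H\rangle|^2\le\langle P_k\Pi_xP_k\rangle\langle\Pi_x\otimes H\rangle$. The sum of $\langle\Pi_x\otimes H\rangle$ over $k_3,\dots,k_j$ is at most $\langle\Pi_x\otimes P_{k_2}\rangle$.

In Eq. (16) we keep $b_k$ and $b_{k_2}$, and bound each of the other $j-2$ denominators below by $\chi\tau$. Summing over $j$ gives

$$\|f_x^{\rm b}-f_x'\|^2\le C_{\rm b}\,\tau^{2-p}\,u_x'w_x,\qquad C_{\rm b}=\sum_{j=2}^pj!\binom{p-1}{j-1}^2\chi^{-j}. \tag{20}$$

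Here $u_x'=\sum_k\langle P_k\Pi_xP_k\rangle/\pi_k$, and $w_x$ is defined as before. Each sums to at most $N$ over $x$.

*Combination.* With $f_x''=f_x-f_x'$, Eqs. (19) and (20) and Cauchy–Schwarz give

$$\sum_x\|f_x''\|\le\sqrt{C_{\rm f}MN\tau}+\sqrt{C_{\rm b}}\,\tau^{1-p/2}N=\big(\sqrt{C_{\rm f}}+\sqrt{C_{\rm b}}\big)M\,R^{-p/(p-1)}.$$

Equation (18) now gives Eq. (7), with $c(p,\eta)=(\sqrt{C_{\rm f}}+\sqrt{C_{\rm b}})^{-2}$.

**Biased reconstructions.** The local asymptotic minimax theorem [20, Theorem 8.11] applies to models that are differentiable in quadratic mean and have invertible $J$. It implies that, for any estimator, the lower limit of $F$ times the worst mean squared error over a neighbourhood is at least $\operatorname{tr}J^{-1}$.

The rates $\gamma_e$ are analytic in $\theta$. On a dense set of objects, each rate is therefore either positive or identically zero. At these objects the Poisson event counts are differentiable in quadratic mean, and this property passes to any function of them [21], including $Y$. A singular $J$ is handled by adding an independent Gaussian observation of $\theta$ and letting its variance tend to infinity. Finally, $P$ is continuous in $\theta$ and our bounds are continuous in $\eta$. The worst-case versions of Eqs. (5) and (7) thus hold near every object.

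**Cost of the $p$-photon layout.** Take $\lambda=q^{-p}$ groups per cell per frame, without dark counts. Let $Y_i$ now denote the count in the pixel of arm $i$ that receives $x$. Only cell $x$ feeds all $p$ of these pixels, so

$$\kappa(Y_1,\dots,Y_p)=q^{-p}\,p!\,(\xi T_x/p)^p. \tag{21}$$

By the moment–cumulant formula, $p$ independent frames $Y^{(1)},\dots,Y^{(p)}$ give the unbiased estimate

$$\hat\kappa=\sum_{\{I_1,\dots,I_m\}}(-1)^{m-1}(m-1)!\prod_{j=1}^m\prod_{i\in I_j}Y_i^{(j)}.$$

The sum runs over partitions of $\{1,\dots,p\}$, with the parts of each listed in a fixed order.

Any $j$ of the $p$ pixels share $q^{p-j}$ cells, and a group contributes at most $p$ counts to a pixel. A cumulant of order $L$ that involves $j$ distinct pixels is therefore at most $p^Lq^{-j}$. Expand $\mathbb E\prod_{i\in I}Y_i^2$ in cumulants. In each product every pixel of $I$ appears at least once, so this moment is at most $q^{-|I|}$ times a constant depending on $p$.

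By independence of the frames, $\mathbb E\hat\kappa^2\le C_p'q^{-p}$. We average $\lfloor F/p\rfloor$ such estimates, clip the result to its allowed range and invert Eq. (21). The inverse has slope at most $q^p(\xi T_{\min})^{-p}$, up to a constant depending on $p$. Hence

$$\varepsilon^2\le\frac{C_p''\,(\xi T_{\min})^{-2p}\,q^p}{\lfloor F/p\rfloor}.$$

Since $q^p=(pR^2)^{p/(p-1)}$, this proves Eq. (9).
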